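\documentclass[12pt]{amsart}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amsthm,amssymb,enumerate}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{pro}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Cl}{Cl}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Newt}{Newt}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\GL}{GL}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\oo}{\mathcal{O}}
\newcommand{\fX}{\mathfrak{X}}
\newcommand{\ve}{\varepsilon}

\begin{document}

\title[Toric Specializations of del Pezzo Surfaces]{Toric Specializations of del Pezzo Surfaces \\ and Noether's Inequality}
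\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
\noindent I give an elementary proof that the toric specializations of a generic klt del Pezzo surface are the ones read off from the torus charts of a polarized cluster surface. In particular their Fano polygons form a single mutation class. The proof combines a Noether inequality on $\PP^1\times\PP^1$ with a computation of Picard lattices by areas of lattice paths. It needs no mirror family, no Torelli theorem, no Sarkisov program and no classification of polygons.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The ground field is $\CC$.

Corti~\cite{Cor} conjectured that the toric specializations of a generic Fano variety are governed by the torus charts of a cluster variety, and sketched a proof for surfaces. My aim is to give a simpler and complete proof of that theorem.

The known proof has two cases. For smooth del Pezzo surfaces it appeals to the classification of polygons of class $T$, due to Kasprzyk--Nill--Prince~\cite{KNP} and reproved by Lutz~\cite{Lut}. For singular surfaces it follows an argument of Hacking, which uses the mirror family of~\cite{GPS, GHK1, LZ}, the Torelli theorem for Looijenga pairs~\cite{GHK2}, and a factorization theorem proved with the Sarkisov program~\cite{HK}.

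I use none of these results. Two toric specializations of one surface have mirror surfaces with isometric Picard lattices, and the isometry can be written down by hand. An inequality in the style of Max Noether then turns the isometry into a sequence of mutations. The same inequality describes all torus charts, and it reduces the smooth case to the argument for the singular one.

\subsection{Polygons, cluster surfaces and the main theorem}

Let $N=\ZZ^2$, let $v\wedge v'$ be the determinant, and put $\TT^\star=\Spec\CC[N]$. I identify $N$ with its dual $M$ by $v\mapsto v\wedge(\cdot)$. Thus a primitive vector $v$ gives the toric valuation with $\ord x^n=v\wedge n$.

A \emph{Fano polygon} is a convex lattice polygon $P\subset N_\RR$ with primitive vertices and with the origin in its interior. Its face fan defines a toric del Pezzo surface $X_P$. Put
\[
h_P(v)=\max_{n\in P}\, n\wedge v .
\]
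I orient the boundary of $P$ counterclockwise. An edge then has a primitive \emph{direction} $e$, a lattice \emph{length}, and a \emph{height} $h_P(e)$.

Let $e$ be primitive, let $u=e\wedge(\cdot)$, and let $S\subset\RR e$ be a lattice segment of length $k$. The \emph{combinatorial mutation} $P'=\mu_{u,S}(P)$ is defined if $k=0$, or if $P$ has an edge of direction $e$ whose length is at least $k$ times its height. It is the Fano polygon determined by
\begin{equation}\label{eq:mutation}
h_{P'}\Bigl(v-\bigl(\min_{n\in S}v\wedge n\bigr)\,e\Bigr)=h_P(v),
\end{equation}
see~\cite[\S3]{ACGK} and~\cite{ACC}. I write $\mu_e$ when $S=[0,e]$. Up to $\GL_2(\ZZ)$, every mutation is a composite of these. \emph{Mutation equivalence} is generated by mutations and $\GL_2(\ZZ)$.

The next definition is the two-dimensional case of those in~\cite{Cor}.

\begin{dfn}
Let $(Y,D)$ be a projective dlt surface pair with $D$ reduced and $K_Y+D\sim0$, and let $U=Y\setminus D$.
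\begin{enumerate}[(1)]
\item A \emph{torus chart} is a rational map $j\colon\TT^\star\dashrightarrow U$ that is an open embedding outside a finite set. With a chosen \emph{reference chart}, $U$ is a \emph{cluster surface}.
\item Let $u\in M$ be primitive and let $g\in\CC[u^\perp]$ be a power of an irreducible element. The \emph{algebraic mutation} $\mu_{u,g}\colon\TT^\star\dashrightarrow\TT^\star$ pulls $x^n$ back to $x^ng^{\langle u,n\rangle}$.
\item A \emph{polarization} assigns a Fano polygon $p(j)$ to every torus chart, in such a way that $p(j\circ\mu_{u,g})=\mu_{u,\Newt g}(p(j))$ whenever $j$ and $j\circ\mu_{u,g}$ are both charts.
\end{enumerate}
\end{dfn}

Families of del Pezzo surfaces are flat, projective and $\QQ$-Gorenstein (qG), with normal fibres. A \emph{specialization} of $X$ is a fibre of a family over an integral base whose generic fibre is $X$, both up to extension of the ground field. The surface $X$ is \emph{generic} if, in this sense, it is a specialization only of itself. That is, it is the generic point of an irreducible component of the moduli stack.

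\begin{thm}\label{thm:main}
Let $X$ be a generic del Pezzo surface with klt singularities that has a toric specialization. There is a polarized cluster surface $(U,p)$ such that the surfaces $X_{p(j)}$, as $j$ runs through all torus charts of $U$, are up to isomorphism exactly the toric specializations of $X$.
\end{thm}

This is the theorem of~\cite[Sec.~3]{Cor}. The existence of one toric specialization is implicit there, and it is necessary because every cluster surface has a chart. Most of the work goes into the following statement, which is Conjecture~A of~\cite{ACC}.

\begin{thm}\label{thm:A}
Let $X$ be as above and let $X_P$ be a specialization of $X$. Then $X_{P'}$ is a specialization of $X$ if and only if $P'$ is mutation equivalent to $P$.
\end{thm}

\begin{rem}\label{rem:inputs}
Besides textbook material on surfaces and toric varieties, I use the following published facts.
\begin{enumerate}[(1)]
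\item At the fixed point given by an edge of length $\ell$ and height $r$, the surface $X_P$ is $\{xy=z^\ell\}/\mu_r$. The action is diagonal, free away from the origin, and faithful on $z$, and the toric boundary is $z=0$. A qG-deformation over a smooth curve is locally the quotient of an equivariant deformation of $\{xy=z^\ell\}$. See~\cite[\S3]{KSB} and~\cite{ACC}.
\item The qG-deformations of $X_P$ are unobstructed~\cite[Lemma~6]{ACC}.
\item If $P'$ is a mutation of $P$, then $X_P$ and $X_{P'}$ are fibres of a qG-family over $\PP^1$; see~\cite{Ilt} and~\cite[Lemma~7]{ACC}.
\end{enumerate}
The last two facts give the easy implication of Theorem~\ref{thm:A} and have no other use.
\end{rem}

\subsection{Contents of the rest of the paper}

Sec.~\ref{sec:clusters} is about cluster surfaces and involves no deformation theory. It proves the Noether inequality and draws three consequences from it. Sec.~\ref{sec:special} computes the Picard lattice of a del Pezzo surface from a toric specialization, compares it with that of the mirror surface, and proves the two theorems.

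\subsection*{Debts to earlier work}

The plan of identifying two mirror surfaces and then comparing their charts is that of Hacking, Corti and Lutz~\cite{Cor, Lut}. The mirror surface and its boundary divisor also come from those papers, except that I blow up general points. The description of a mutation as an elementary transformation is from Gross--Hacking--Keel~\cite[\S3]{GHK3}.

Lowering a degree by elementary transformations is the classical method of Noether and Castelnuovo. The first assertion of Proposition~\ref{pro:charts} is known: see Blanc~\cite{Bla} and Hacking--Keating~\cite[Proposition~3.27]{HK}, with the appendix by Lutz. The recent preprint~\cite{qP} factors isometries between Looijenga pairs into mutations combinatorially, also without the Torelli theorem, and I claim no priority for statements of that kind.

In Sec.~\ref{sec:special}, the partial resolution is a version of the M-resolution of Behnke--Christophersen~\cite{BC}, and the homology sequence is the one used by Hacking~\cite{Hac}. The slide is an algebraic form of moving a cut in an almost toric diagram~\cite{Sym}; compare the slidings of Urz\'ua--Z\'u\~niga~\cite{UZ} and the pseudolattices of~\cite{HT}. The map $\theta$ is the developing map of the affine surface of~\cite{GHK1}.

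\section{Cluster surfaces}\label{sec:clusters}

I first attach a cluster surface to a polygon. I then show that a suitably positive divisor class has small multiplicities in any chart where its bidegree is least. The rest of the section follows from this.

\subsection{The mirror surface of a marked polygon}

\begin{dfn}
A \emph{marking} of a Fano polygon is a choice, for each edge of length $\ell$ and height $r$, of integers $\rho,k\geq0$ with $\ell=\rho+kr$. I divide the edge into an initial \emph{frozen segment} of length $\rho$, absent if $\rho=0$, followed by $k$ \emph{mobile segments} of length $r$. The marking is \emph{maximal} if $\rho<r$ on every edge.
\end{dfn}

A mobile segment of direction $e$ runs from some $v$ to $v+(v\wedge e)e$. The map $v\mapsto v+(v\wedge e)e$ lies in $\SL_2(\ZZ)$, so all endpoints of segments are primitive.

Let $e_1,\dots,e_d$ be the directions of the mobile segments of a marked polygon $P$. Choose multiplicatively independent $\lambda_1,\dots,\lambda_d\in\CC^\times$, and a smooth complete fan $\Sigma$ whose rays include all edge directions of $P$. Let $\overline Y\supset\TT^\star$ be the toric surface of $\Sigma$. On the divisor of the ray $e_i$, let $p_i$ be the point where $1+\lambda_ix^{e_i}=0$. These points are distinct.

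The \emph{mirror surface} $Y$ is the blow-up of $\overline Y$ at all the $p_i$. Write $E_i$ for the exceptional curves and $D=\sum D_v$ for the strict transform of the toric boundary. Then $U=Y\setminus D$ is a cluster surface, whose reference chart is the inclusion of $\TT^\star$. Put
\[
L=\sum_v h_P(v)D_v .
\]
The toric divisor with these coefficients has degree on each boundary curve equal to the length of the corresponding edge. Hence
\begin{equation}\label{eq:L}
L\cdot E_i=h_P(e_i),\qquad L\cdot D_v=\rho(v),
\end{equation}
where $\rho(v)$ is the length of the frozen segment of direction $v$, or $0$ if there is none. So $L$ is nef, and $L^2>0$ if and only if there is a frozen segment.

Refining $\Sigma$ amounts to blowing up nodes of $D$. These \emph{corner blow-ups} do not change $U$, and they replace $L$ by its pull-back. I perform them freely and pull back classes without changing notation. A \emph{boundary component} is a component of $D$ on some corner blow-up.

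\begin{lem}\label{lem:mutate}
Let $e=e_i$ and $g=1+\lambda_ix^e$. The functions $\tilde x^n=x^ng^{-e\wedge n}$ are the characters of a torus chart of $U$. This chart presents $(Y,D,L)$ as a mirror surface of $\mu_e(P)$, for a marking that is maximal if that of $P$ is.
\end{lem}

\begin{proof}
Assume that $-e$ is a ray of $\Sigma$. Then $x^e$ defines a ruling of $\overline Y$ with sections given by the rays $\pm e$. By independence, the fibre $g=0$ contains no $p_k$ other than $p_i$. On $Y$ this fibre is a sum of two $(-1)$-curves, one of which is $E_i$. Contract the other one, together with all $E_k$ for $k\neq i$. The result is an elementary transform of $\overline Y$, and it is toric with characters $\tilde x^n$.

Along $D_v$ the function $\tilde x^n$ has order $\tau(v)\wedge n$, where $\tau(v)=v-\min(0,v\wedge e)\,e$. Restricting $\tilde x^{\tau(e_k)}$ to $D_{e_k}$ gives the new data:
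\[
(\tilde e_i,\tilde\lambda_i)=(-e,\lambda_i^{-1}),\qquad
(\tilde e_k,\tilde\lambda_k)=\bigl(\tau(e_k),\,\lambda_k\lambda_i^{\max(0,e\wedge e_k)}\bigr)\quad(k\neq i).
\]
The $\tilde\lambda_k$ are again independent. By~\eqref{eq:mutation}, the coefficients of $L$ are the values of $h_{\mu_e(P)}$ on the new rays. The edge of $\mu_e(P)$ belonging to a boundary component $\Gamma$ therefore has length $L\cdot\Gamma+k\ord_\Gamma L$, where $k$ counts the new exceptional curves meeting $\Gamma$. Since $L\cdot\Gamma\geq0$, this defines the marking. Maximality says that $L\cdot\Gamma<\ord_\Gamma L$ for all $\Gamma$, which does not depend on the chart.
\end{proof}

\begin{dfn}
A \emph{seed chart} is a chart obtained from the reference chart by finitely many of these mutations and monomial changes in $\SL_2(\ZZ)$.
\end{dfn}

The polygon of a seed chart is mutation equivalent to $P$. For a maximal marking, every edge that is at least as long as its height contains a mobile segment. In that case every polygon mutation equivalent to $P$ occurs, up to $\GL_2(\ZZ)$.

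\subsection{Noether's inequality}

\begin{dfn}
A class $H\in\Pic Y$ is \emph{admissible} if, on every corner blow-up, it has nonnegative degree on the boundary components and on all other $(-1)$-curves.
\end{dfn}

Nef classes are admissible. An admissible class has nonnegative degree on every curve in the complement of the torus of a seed chart.

Let $x,y$ be the coordinates of a seed chart. After corner blow-ups they define a morphism $Y\to\PP^1\times\PP^1$. It is a sequence of toric blow-ups followed by the blow-ups of the $p_i$, and I assume that all four corners are blown up. Call the points blown up, infinitely near or not, the \emph{centres}, and call the four boundary curves of $\PP^1\times\PP^1$ the \emph{sides}. Let $\ve_p$ be the total transform of the exceptional curve of a centre $p$, and let $F_x,F_y$ be the fibre classes of $x,y$. Write
\[
H=aF_x+bF_y-\sum_p m_p\ve_p .
\]
If $H$ is admissible, then $a=H\cdot F_y$, $b=H\cdot F_x$ and the \emph{multiplicities} $m_p=H\cdot\ve_p$ are nonnegative. Also $m_q\leq m_p$ when $q$ is infinitely near to $p$, because $\ve_p-\ve_q$ is effective and supported outside the torus.

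\begin{lem}\label{lem:noether}
Let $H$ be admissible, and choose a seed chart with $a+b$ minimal. There is an effective divisor $G\sim H$, supported outside the torus, such that:
\begin{enumerate}[(1)]
\item the coefficient of each side is at least the multiplicity of every centre lying over that side;
\item the coefficient of the exceptional curve of each toric blow-up is at least the coefficient of either boundary curve through its centre.
\end{enumerate}
\end{lem}

\begin{proof}
Let $p\in\{x=0\}$ and $q\in\{x=\infty\}$ be centres on $\PP^1\times\PP^1$ itself. I claim that
\begin{equation}\label{eq:noether}
m_p+m_q\leq a .
\end{equation}
If $y(p)=y(q)$, both points are corners, by independence of the $\lambda_i$. Then $F_y-\ve_p-\ve_q$ is effective and supported outside the torus, which gives~\eqref{eq:noether}. Otherwise put
\[
x'=x\,\frac{y-y(q)}{y-y(p)},
\]
reading $y-\infty$ as $1$. Up to a constant factor, $(x',y)$ are the coordinates of a seed chart: mutate at those of $p,q$ that are not corners, and then multiply $x$ by a power of $y$. The fibres of $x'$ are the curves of bidegree $(1,1)$ through $p$ and $q$, so $F_{x'}=F_x+F_y-\ve_p-\ve_q$. Minimality gives $H\cdot F_{x'}\geq H\cdot F_x$, which is~\eqref{eq:noether}.

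By~\eqref{eq:noether} and its analogue for $y$, there are integers with $\alpha+\alpha'=a$ and $\beta+\beta'=b$ such that the divisor
\[
\alpha\{x=0\}+\alpha'\{x=\infty\}+\beta\{y=0\}+\beta'\{y=\infty\}
\]
has the following property: the coefficient of each boundary curve is at least the multiplicity of every centre on it. Now blow up the centres in turn, each time pulling back and subtracting $m_p$ times the exceptional curve.

If $p$ is a corner where curves with coefficients $c,c'$ meet, the new coefficient is
\[
c+c'-m_p\geq\max(c,c')\geq m_p .
\]
Centres on the new curve have multiplicity at most $m_p$, so the property persists. If $p=p_i$ lies on a curve with coefficient $c$, then $E_i$ gets the coefficient $c-m_p\geq0$. The final divisor is $G$.
\end{proof}

\begin{pro}\label{pro:plane}
Let $H$ be admissible with $H^2=1$. Suppose that $H$ has degree $1$ on three boundary components and degree $0$ on the others. Then, for some seed chart, $H$ is the pull-back of a line by a morphism $Y\to\overline Y\to\PP^2$ with $\overline Y\to\PP^2$ toric.
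\end{pro}

\begin{proof}
Take the chart and the divisor $G$ of Lemma~\ref{lem:noether}. By~(2), every boundary component has coefficient at least $\min(\alpha,\alpha',\beta,\beta')$ in $G$. Thus
\[
1=H\cdot G\geq3\min(\alpha,\alpha',\beta,\beta'),
\]
and by symmetry I may assume $\alpha=0$. By~(1), $H$ has degree $b$ on the strict transform of $\{x=0\}$, so $b\leq1$. From $2ab-\sum m_p^2=1$ it follows that $b=1$. So one of $\beta,\beta'$ vanishes, and the same argument gives $a=1$.

Hence $H=F_x+F_y-\ve_p$ for one centre $p$, and $p$ is not infinitely near to another. If $p$ is a corner, the net $|H|$ is spanned by three of the monomials $1,x,y,xy$, and the proposition holds. Otherwise, by symmetry, $p=(\infty,c)$ with $c\in\CC^\times$. The net is then spanned by $1$, $y$ and $x(y-c)$. Up to constants, these are monomials in the chart obtained by mutating at $p$.
\end{proof}

\subsection{Three consequences}

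For any torus chart $j$, with characters $x^n$, define
\[
p(j)=\{n\in N_\RR\mid \ord_\Gamma x^n\geq-\ord_\Gamma L\ \text{ for all boundary components }\Gamma\},
\]
where $\ord_\Gamma x^n$ is extended linearly in $n$. For a seed chart this is its polygon.

\begin{pro}\label{pro:charts}
Every torus chart of $U$ is a seed chart composed with an automorphism of the variety $\TT^\star$. The function $p$ is a polarization.
\end{pro}

\begin{proof}
Let $\Omega$ be a rational $2$-form on $Y$ with divisor $-D$. Following $\Omega$ through point blow-ups shows that its poles along divisors over $Y$ are simple, and that they occur exactly along the boundary components.

Let $j$ be a chart. The form $j^\star\Omega$ has no zeros or poles on $\TT^\star$, so it equals $c\,x^n\,d\log x\wedge d\log y$. Its order along the toric valuation $v$ is $v\wedge n-1$. This is at least $-1$ for all $v$, so $n=0$. The three coordinate lines of $\PP^2\supset\TT^\star$ are therefore boundary components.

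After corner blow-ups, $j\colon\PP^2\dashrightarrow Y$ contracts no curve, so its inverse is a morphism $f$. A boundary component that $f$ does not contract maps to a pole of $j^\star\Omega$, that is, to one of the three lines. So Proposition~\ref{pro:plane} applies to the nef class $H=f^\star\oo(1)$. It gives a seed chart whose morphism $f_1\colon Y\to\PP^2$ is also defined by $|H|$. Then $f$ and $f_1$ differ by an automorphism of $\PP^2$ preserving the coordinate triangle. This proves the first assertion.

In particular, for every chart $j$, the polygon $p(j)$ is Fano and its support function gives the coefficients of $L$. Suppose that $j$ and $j'=j\circ\mu_{u,g}$ are charts, and write $u=e\wedge(\cdot)$. The characters of $j'$ are $x^ng^{-e\wedge n}$. Taking orders along boundary components shows that $p(j)$ and $p(j')$ satisfy~\eqref{eq:mutation} with $S=\Newt g$.

It remains to check that this combinatorial mutation is defined when $S$ has length $k>0$. The curve $g=0$ in the second torus is a curve of $U$ along which $x^n$ has order $k\,e\wedge n$. So it is one of the exceptional curves $E_i$ of the first chart. Hence $k=1$, and $p(j)$ has a mobile segment of direction $e$.
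\end{proof}

\begin{pro}\label{pro:isometry}
Let $P,P'$ be marked polygons, each with a frozen segment, and let $(Y,D,L)$ and $(Y',D',L')$ be mirror surfaces. Let $\varphi\colon\Pic Y'\to\Pic Y$ be an isometry that takes the components of $D'$ to those of $D$, in counterclockwise order. Suppose that corresponding components satisfy $L\cdot\Gamma=L'\cdot\Gamma'$, and also $\ord_\Gamma L=\ord_{\Gamma'}L'$ when this degree is positive. Then $P$ and $P'$ are mutation equivalent.
\end{pro}

\begin{proof}
The isometry respects canonical classes and extends to corresponding corner blow-ups. The class $\varphi(L')-L$ is a combination of boundary components and is orthogonal to all of them. So it has square $0$ and is orthogonal to $L$. Since $L^2>0$, the Hodge index theorem gives $\varphi(L')=L$.

Let $H'$ be the pull-back of a line by a toric morphism $\overline Y{}'\to\PP^2$, and put $H=\varphi(H')$. I claim that $H$ is admissible. It has the same boundary degrees as $H'$. Let $E\not\subset D$ be a $(-1)$-curve on a corner blow-up, and put $E'=\varphi^{-1}(E)$. Riemann--Roch gives $\chi(E')=1$. Since $E\cdot D=1$ and $L$ is nef with support $D$,
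\[
(K_{Y'}-E')\cdot L'=-D\cdot L-E\cdot L<0 .
\]
As $L'$ is nef, $h^2(E')=0$. So $E'$ is effective, and $H\cdot E=H'\cdot E'\geq0$.

By Proposition~\ref{pro:plane}, $H$ is the class of a line in some seed chart $Y\to\overline Y\to\PP^2$. Let $P_1$ be the polygon of this chart. The lattice $H^\perp$ has an orthogonal basis consisting of the total exceptional classes of $Y\to\PP^2$, and these are the only classes $\ve\in H^\perp$ with $\ve^2=K_Y\cdot\ve=-1$. The class of a toric blow-up has degree $-1$ on a boundary component. So the $E_i$ of this chart are exactly the classes $\ve$ with nonnegative degree on all boundary components. The same description holds on $Y'$, and therefore $\varphi$ matches the $E_i'$ with the $E_i$.

It follows that $\overline Y$ and $\overline Y{}'$ have the same cycle of boundary self-intersections, so an element of $\SL_2(\ZZ)$ identifies their fans. By~\eqref{eq:L}, a ray is an edge direction exactly when its component meets some $E_i$ or has positive degree against $L$. In the first case the height of the edge is $L\cdot E_i=L'\cdot E_i'$. In the second case the heights agree by hypothesis. Thus $P_1$ and $P'$ are cut out by the same inequalities.
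\end{proof}

\begin{pro}\label{pro:heightone}
A marked polygon without frozen segments is mutation equivalent to a polygon with an edge of height $1$.
\end{pro}

\begin{proof}
Apply Lemma~\ref{lem:noether} to $H=L$, and replace $P$ by the polygon of the resulting chart. By~\eqref{eq:L}, $L\cdot G=L^2=0$ and $L\cdot E_i>0$, so $G$ contains no $E_i$. Hence $G-L$ is the divisor of a monomial $x^n$ with $e_i\wedge n=0$ for all $i$. Every edge direction is among the $e_i$, so $n=0$ and $G=L$.

Suppose that some edge direction $e$ is not parallel to an axis, and let $r=h_P(e)$. By Lemma~\ref{lem:noether}(2), $e=v+v'$ for a basis $v,v'$ with $h_P(v),h_P(v')\leq r$. In the coordinates $s=n\wedge v$ and $t=n\wedge v'$, the edge lies on the line $s+t=r$, within the region $s,t\leq r$. Its length is at least $r$, so its vertices are $(r,0)$ and $(0,r)$. They are primitive, so $r=1$.

Otherwise $P$ is a rectangle $[-\alpha,\alpha']\times[-\beta,\beta']$. Each of $\alpha,\alpha'$ is coprime to each of $\beta,\beta'$. Moreover $\alpha$ and $\alpha'$ divide $\beta+\beta'$, while $\beta$ and $\beta'$ divide $\alpha+\alpha'$. Suppose that all four numbers are at least $2$ and that $\alpha$ is the largest. Then $\beta,\beta'<\alpha$, so $\beta+\beta'=\alpha\geq4$. It follows that $\beta,\beta'$ are coprime and that $\alpha=k\alpha'$ for an integer $k$. So $\beta\beta'$ divides $(k+1)\alpha'$, and hence divides $k+1$. This is impossible, because
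\[
k+1\leq\alpha/2+1<\alpha=\beta+\beta'\leq\beta\beta'. \qedhere
\]
\end{proof}

\section{Toric specializations}\label{sec:special}

In this section I produce the isometry that Proposition~\ref{pro:isometry} asks for. The first step expresses the Picard lattice of a del Pezzo surface in terms of a toric specialization. The second is linear algebra.

\subsection{The lattice of a specialization}

Let $P$ be a marked polygon. Form the fan over its segments and minimally resolve the cones over the frozen ones. Let $Z$ be the resulting toric surface. Its two-dimensional cones are of two kinds: the \emph{mobile cones}, over mobile segments, and the smooth cones into which the frozen ones were divided, which I call \emph{frozen corners}.

A \emph{run} is a maximal sequence of consecutive rays joined by mobile cones. Let $B_1,\dots,B_s$ be the sums of the toric divisors in the runs, in counterclockwise order. If there is no frozen segment, $B_1$ is the whole boundary. A run is \emph{exceptional} if it is a ray interior to the cone over a frozen segment.

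Let $\Lambda_P$ be the group of numerical classes of Weil divisors $C$ on $Z$ such that $rC$ is Cartier at the fixed point of each mobile cone, where $r$ is the height of that cone.

\begin{pro}\label{pro:degeneration}
Let $X$ be a klt del Pezzo surface with a toric specialization. Fix $B\in|-K_X|$ generic over a finitely generated field of definition of $X$. Let $\widetilde X$ be the minimal resolution and $\widetilde B$ the reduced inverse image of $B$.

For every toric specialization $X_P$ of $X$, there are a marking of $P$ and an isometry $\Pic\widetilde X\cong\Lambda_P$ such that one of the following holds.
\begin{enumerate}[(1)]
\item $\widetilde B$ is smooth, there is no frozen segment, and $\widetilde B$ corresponds to $B_1$.
\item $\widetilde B$ is a cycle of rational curves, there is a frozen segment, and the components of $\widetilde B$ correspond in order to $B_1,\dots,B_s$. Those contracted in $X$ correspond to the exceptional runs.
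\end{enumerate}
In case~(2), either cyclic order of $\widetilde B$ may be prescribed, at the cost of reflecting $P$.
\end{pro}

\begin{proof}
\textsc{Step 1: a family of pairs.} Call two complex varieties, or pairs, \emph{conjugate} if they become isomorphic after twisting by an automorphism of $\CC$. Conjugation preserves all the data in the statement.

Spread out the given family over a variety defined over $\QQ$. Restrict it to a smooth complex curve that passes through the special point and through a point lying over the generic point. This gives $f\colon\fX\to S$ with $\fX_0=X_P$, defined over a countable field $\Bbbk$, whose fibres over $\Bbbk$-generic points are conjugate to $X$.

Near $\fX_0$, the sheaf $\oo(-K_{\fX})$ is flat over $S$ and commutes with base change, since by Remark~\ref{rem:inputs}(1) it is locally an eigensheaf of the structure sheaf of the cover. Toric vanishing gives $H^1(X_P,-K_{X_P})=0$. So the anticanonical systems of the fibres form a projective bundle near $0\in S$, and the $\Bbbk$-generic points of this bundle give pairs conjugate to $(X,B)$. Choose an analytic disc in the bundle, centred at the toric boundary of $X_P$, that contains a $\Bbbk$-generic point. All but countably many of its points are then $\Bbbk$-generic. I work over this disc, with parameter $t$, and shrink it as needed.

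\smallskip
\textsc{Step 2: local equations.} Consider an edge of length $\ell$ and height $r$, and the cover in Remark~\ref{rem:inputs}(1). Lift $x$ and $y$ to eigenfunctions on the total space. Lift $z$ to an eigenfunction that defines the anticanonical divisor. The cover becomes a hypersurface whose equation is an eigenfunction congruent to $xy-z^\ell$ modulo $t$. The equivariant Morse lemma in $x,y$, with parameters $z,t$, puts it in the form $xy=g(z,t)$.

Only exponents of $z$ congruent to $\ell$ modulo $r$ occur in $g$. Apply Weierstrass preparation, make a finite base change, and absorb a unit in $x$. The equation becomes
\[
xy=g_0g_1\cdots g_k,\qquad g_0=z^\rho,\qquad g_i=z^r-c_i(t)\quad(i\geq1),
\]
where $c_i(0)=0$ and $c_i(t)\neq0$ for $t\neq0$. The equality $\ell=\rho+kr$ defines the marking.

Now make the standard small modification, with charts
\[
x_iy_i=g_i,\qquad x_i=\frac{x}{g_0\cdots g_{i-1}},\qquad y_i=\frac{y}{g_{i+1}\cdots g_k},
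\]
omitting the chart $i=0$ when $\rho=0$, and divide by $\mu_r$. On the central fibre this subdivides the edge into lengths $\rho,r,\dots,r$. By the symmetry between $x$ and $y$, the frozen segment can be placed first for either orientation of $N$.

The chart $i=0$ is a constant family of toric pairs, and I resolve it minimally along the whole disc. In the other charts, the fibre over $t\neq0$ and its divisor $z=0$ are smooth. For $t\ne0$ these charts only resolve, crepantly, the Du Val points off the boundary that arise when some $c_i$ coincide.

The new family has central fibre $Z$, and its very general fibre is conjugate to $\widetilde X$. The nodes of the boundary of $Z$ persist at the frozen corners and are smoothed at the mobile cones. This gives the asserted description of $\widetilde B$, whose components specialize to $B_1,\dots,B_s$.

\smallskip
\textsc{Step 3: homology.} Topologically, $Z$ is obtained from $\widetilde X$ by collapsing one Milnor fibre $V=\{xy=z^r-c\}/\mu_r$ for each mobile cone. Up to homotopy, $V$ is a two-dimensional complex and a free quotient of a bouquet of $r-1$ two-spheres. So it has Euler number $1$, $H_1(V)=\ZZ/r$ and $H_2(V)=0$. The homology sequence of the pair $(\widetilde X,\bigsqcup V)$ reads
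\[
0\to H_2(\widetilde X)\to H_2(Z)=\Cl Z\to\bigoplus H_1(V).
\]
Each component of the last map factors through the first homology of the link. This is the local class group $\ZZ/r^2$, and it maps onto $H_1(V)$. The kernel of $\ZZ/r^2\to\ZZ/r$ is the $r$-torsion subgroup, so $H_2(\widetilde X)$ consists of the classes $C$ with $rC$ Cartier at each mobile cone.

The collapse has degree one and is an isomorphism on rational homology, so it preserves intersection numbers. Finally $\widetilde X$ is rational, so $\Pic\widetilde X=H_2(\widetilde X)$ is torsion free.
\end{proof}

\subsection{Words and slides}

\begin{dfn}
A \emph{word} is a sequence $W=(w_1,\dots,w_m)$ of primitive vectors, each labelled as a \emph{ray} or a \emph{node}. Its lattice is $\Lambda(W)=\{c\in\ZZ^m\mid\sum c_kw_k=0\}$, with the pairing
\[
\langle c,c'\rangle=\sum_{k<l}c_kc'_l\;w_k\wedge w_l-\sum_{w_k\text{ a node}}c_kc_k' .
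\]
\end{dfn}

The pairing is symmetric, because $(\sum c_kw_k)\wedge(\sum c'_lw_l)=0$. Think of $c$ as the closed path with steps $c_kw_k$. Then $\langle c,c\rangle$ is twice its signed area, minus the squares of the node coordinates. In particular, rotating $W$ cyclically does not change the lattice. I need two more rules.

\smallskip
\emph{Three rays.} Suppose that $c$ is supported on three consecutive rays $w_{k-1},w_k,w_{k+1}$, and that $c_{k-1}\,w_{k-1}\wedge w_k=1$. The definition gives at once
\begin{equation}\label{eq:three}
\langle c,c'\rangle=c'_k\qquad\text{for all }c'.
\end{equation}

\emph{The slide.} Put $T_e(v)=v-(v\wedge e)e$. If a node $e$ is followed by a ray $v$, replace $(e,v)$ by $(T_ev,e)$. This induces an isometry that preserves all ray coordinates. Indeed,
\[
me+bv=b\,T_ev+m'e,\qquad m'=m+b\,v\wedge e,
\]
so the interaction with the other letters is unchanged, and the two letters contribute $mb\,e\wedge v-m^2=bm'\,v\wedge e-m'^2$ to the square.

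\begin{lem}\label{lem:words}
Let $P$ be a marked polygon.
\begin{enumerate}[(1)]
\item List the rays $v$ of $\Sigma$ counterclockwise, each followed by one node for every $e_i$ equal to $v$. The lattice of this word is $\Pic Y$, and its ray coordinates are the degrees on the $D_v$.
\item Suppose that $P$ has a frozen segment. List counterclockwise the first ray of each run of $Z$ and, as a node, the direction of each mobile segment. The lattice of this word is $\Lambda_P$, and its ray coordinates are the degrees on $B_1,\dots,B_s$. The same holds after blowing up frozen corners of $Z$.
\end{enumerate}
\end{lem}

\begin{proof}
On a complete toric surface with rays $v_k$, a numerical $\QQ$-class is the same as a relation $\sum t_kv_k=0$, where $t_k$ is its degree on the $k$-th toric curve. That curve has degree $1/(v_{k-1}\wedge v_k)$ on its predecessor, so~\eqref{eq:three} shows that the intersection form is $\langle\ ,\ \rangle$. On a smooth surface, integral classes correspond to integral relations.

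For~(1), send $C$ to the coordinates $(C\cdot D_v,\,C\cdot E_i)$. The push-forward $\overline C$ on $\overline Y$ has degree $C\cdot D_v+\sum_{e_i=v}C\cdot E_i$ on the curve of $v$, and $C^2=\overline C{}^2-\sum(C\cdot E_i)^2$. This proves~(1).

For~(2), view a torus-invariant $\QQ$-divisor $C$ on $Z$ as a closed path with steps $t_kv_k$ and one vertex $n_\sigma\in N_\QQ$ for each two-dimensional cone $\sigma$. The coefficient of $C$ on a ray $v$ of $\sigma$ is $n_\sigma\wedge v$, and $rC$ is Cartier at $\sigma$ if and only if $rn_\sigma\in N$. So the divisors that define $\Lambda_P$ are those with
\[
n_\sigma\in N\ \text{ at frozen corners},\qquad
n_\sigma\in N+\ZZ\,\tfrac vr\ \text{ at mobile cones }\langle v,v'\rangle .
\]
Here $v'=v+re$ and $r=v\wedge e$.

Let $W^+$ be the word listing all rays of $Z$ and all the nodes. In a lattice path for $W^+$, replace each node step $me$ by the two steps $-\frac mrv$ and $\frac mrv'$. This produces precisely the paths just described. It changes twice the area by $-\frac{m^2}{r^2}\,v\wedge v'=-m^2$, and it preserves the sum of the ray coordinates in each run. So it defines a surjection $\Lambda(W^+)\to\Lambda_P$ that respects the pairings.

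The relations $v+re-v'=0$ map to zero. Using them, I can clear the coordinates of all rays except the first of each run. The remaining coordinates are recovered from the $t_k$ by working backwards along each run. So the map restricts to an isometry on the lattice of the shorter word.
\end{proof}

\begin{pro}\label{pro:transfer}
Let $P,P'$ be marked polygons, each with a frozen segment. Suppose that an isometry $\Lambda_{P'}\to\Lambda_P$ takes $B_1',\dots,B_s'$ to $B_1,\dots,B_s$ and matches the exceptional runs. Then $P$ and $P'$ are mutation equivalent.
\end{pro}

The idea is to slide all rays to the front of the words in Lemma~\ref{lem:words}. The words for $\Lambda_P$ and for $\Pic Y$ then end with the same block of nodes.

\begin{proof}
Blow up all frozen corners on both sides, and then do so again. Each blow-up adds an orthogonal summand $\ZZ\ve$ and a new exceptional run $\ve$, and it subtracts $\ve$ from each of the two adjacent runs, twice if they coincide. So the hypothesis persists, and the cone over each frozen segment now contains at least three exceptional rays.

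Fix a frozen segment of $P$, with direction $\delta$. Start the word of Lemma~\ref{lem:words}(2) at the first exceptional ray in its cone, and do the same at the corresponding segment of $P'$. Let $u_1,\dots,u_s$ be the rays and $e_1,\dots,e_d$ the nodes, in order. Put $T_i=T_{e_i}$ and $A=T_1\cdots T_d$.

\smallskip
\textsc{Step 1: the rays.} Slide all rays to the front. A ray $u$ preceded by $e_1,\dots,e_i$ becomes $\hat u=T_1\cdots T_iu$. The same formula makes sense for every ray of $Z$. It gives the same vector for all rays of a run, because $T_ev'=v$ for a mobile cone $\langle v,v'\rangle$. Extend the sequence by $\hat u_{k+s}=A\hat u_k$.

Frozen corners are smooth, so $\hat u_k\wedge\hat u_{k+1}=1$. Hence $\hat u_{k-1}+\kappa\hat u_k+\hat u_{k+1}=0$ for an integer $\kappa$. For $1<k<s$, formula~\eqref{eq:three} says that this relation is the class $B_k$, and then $\kappa=B_k^2$. Starting the word elsewhere changes the sequence $\hat u_k$ by one element of $\SL_2(\ZZ)$. Therefore
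\[
\hat u_{k-1}+B_k^2\,\hat u_k+\hat u_{k+1}=0\qquad\text{for all }k\in\ZZ .
\]
Move $P'$ by $\SL_2(\ZZ)$ so that $u_1'=u_1$ and $u_2'=u_2$. The recurrence gives $\hat u_k'=\hat u_k$ for all $k$, and so $A'=A$.

A frozen segment joins two nonexceptional runs $k<l$ that have only exceptional runs between them. If it is preceded by $e_1,\dots,e_i$, its image under $T_1\cdots T_i$ is $[\hat u_k,\hat u_l]$. So corresponding frozen segments of $P$ and $P'$ have the same image, and hence the same length and height. For the fixed segment, take $k=0$ and $i=0$; this gives $\delta'=\delta$.

\smallskip
\textsc{Step 2: the nodes.} For $a\in\ZZ^d$ put
\[
\partial a=\sum a_ie_i,\qquad \chi(a)=\sum_{i<j}a_ia_j\,e_i\wedge e_j-\sum a_i^2 .
\]
Consider the classes of degree $0$ on $B_3,\dots,B_s$. In the slid word these are the triples $(c_1,c_2,a)$ with $c_1u_1+c_2u_2+\partial a=0$. Since $u_1,u_2$ is a basis, they form a copy of $\ZZ^d$, and the square of such a class is $c_1c_2+\chi(a)$. The given isometry preserves $c_1$ and $c_2$. So $d'=d$, and there is $\gamma\in\GL_d(\ZZ)$ with
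\begin{equation}\label{eq:gamma}
\partial\circ\gamma=\partial',\qquad\chi\circ\gamma=\chi' .
\end{equation}

\smallskip
\textsc{Step 3: the fans.} Measure angles counterclockwise from $\delta$, in $[0,2\pi)$. The angles of $e_1,\dots,e_d$ are nondecreasing. For a vector $v$, put $\theta(v)=T_1\cdots T_iv$, where $e_1,\dots,e_i$ are the nodes of strictly smaller angle than $v$.

Each $T_i$ fixes $e_i$. It also turns every vector clockwise or not at all, because $v\wedge T_iv\leq0$. So as $v$ goes once around the origin, $\theta(v)$ turns continuously and monotonically from $\delta$ to $A\delta$, through an angle in $(0,2\pi]$. That angle is determined by $\delta$ and $A$. Thus $\theta$ and $\theta'$ are bijections onto the same half-open sector, and $\psi=\theta'^{-1}\theta$ is an orientation-preserving homeomorphism of the plane that is piecewise in $\SL_2(\ZZ)$.

Frozen segments come first on their edges, so the nodes preceding a frozen segment are exactly those of smaller angle. By Step~1, $\psi$ therefore takes the direction of each frozen segment of $P$ to that of the corresponding segment of $P'$.

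Choose a smooth complete fan $\Sigma$ containing the edge directions of $P$ and the preimages under $\psi$ of those of $P'$. The map $\psi$ is linear on its cones, so $\Sigma'=\psi(\Sigma)$ is smooth as well. Build $Y$ and $Y'$ from these fans.

\smallskip
\textsc{Step 4: the isometry.} Start the word of Lemma~\ref{lem:words}(1) at $\delta$, and slide its rays to the front. This identifies $\Pic Y$ with the set of pairs $(b,a)$ such that $\sum b_v\theta(v)+\partial a=0$. Here $b_v$ is the degree on $D_v$, and the square of $(b,a)$ is
\[
\sum_{v<v'}b_vb_{v'}\,\theta(v)\wedge\theta(v')+\chi(a).
\]
The same holds for $Y'$, with the same vectors $\theta'(\psi v)=\theta(v)$. By~\eqref{eq:gamma}, the map $(b,a)\mapsto(b,\gamma a)$ is an isometry $\Pic Y'\to\Pic Y$. It preserves boundary degrees, so it takes $D'_{\psi v}$ to $D_v$. Corresponding frozen segments have equal lengths and heights, so by~\eqref{eq:L} the hypotheses of Proposition~\ref{pro:isometry} hold.
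\end{proof}

\subsection{Proof of the theorems}

\begin{proof}[Proof of Theorem~\ref{thm:A}]
By Remark~\ref{rem:inputs}(2), $X_P$ lies on only one irreducible component of the moduli stack, namely the one with generic point $X$. If $P'$ is a mutation of $P$, the pencil of Remark~\ref{rem:inputs}(3) lies in that component, so $X_{P'}$ is a specialization of $X$. The ``if'' part follows by induction.

Conversely, let $X_P$ and $X_{P'}$ be specializations of $X$. Apply Proposition~\ref{pro:degeneration} to both, with the same $B$. If $\widetilde B$ is a cycle, the composite $\Lambda_{P'}\cong\Pic\widetilde X\cong\Lambda_P$ satisfies the hypothesis of Proposition~\ref{pro:transfer}, after reflecting $P'$ if necessary. So $P$ and $P'$ are mutation equivalent.

Suppose that $\widetilde B$ is smooth. Then neither polygon has a frozen segment. By Proposition~\ref{pro:heightone} and the ``if'' part, I may assume that each has an edge of height $1$. Proposition~\ref{pro:degeneration}, applied to these polygons, gives an isometry $\Lambda_{P'}\cong\Lambda_P$ matching the classes of the whole toric boundaries. On each polygon, declare the first segment of an edge of height $1$ to be frozen. Its cone is smooth, so $Z$ and the lattice do not change. There is now a single run, namely the whole boundary, and Proposition~\ref{pro:transfer} applies again.
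\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $X_P$ be a toric specialization of $X$. Give $P$ its maximal marking and let $U$ be the resulting cluster surface. By Proposition~\ref{pro:charts}, $p$ is a polarization of $U$. By that proposition and Lemma~\ref{lem:mutate}, the polygons $p(j)$ are, up to $\GL_2(\ZZ)$, exactly those mutation equivalent to $P$. By Theorem~\ref{thm:A}, their toric surfaces are exactly the toric specializations of $X$.
\end{proof}

\end{document}
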